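\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Bilipschitz polarization of orbit spaces from few copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many copies of an $n$-dimensional orthogonal representation of a
compact group are needed to recover, by random compression, the distances
between orbits on any number of copies. Answering a question of Anderson, we
show that $n$ copies always suffice and that $n-1$ need not. For an individual
group, the number needed to recover distances within a factor two lies between
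$\lfloor\rho/2\rfloor$ and $C(\rho+1)\log^2(2n)$, where $\rho$ is the largest
rank of a simple factor of the Lie algebra. In particular, $O(\log^2 n)$ copies
suffice for every finite group.
\end{abstract}
\maketitle

Let a compact group $G\subseteq O(V)$ act on a real inner product space $V$ of
dimension $n$. We write $k$-tuples of vectors of $V$ as $n\times k$ matrices and
measure the distance between their orbits by
\[
   d(X,Y)=\min_{g\in G}\|gX-Y\| ,
\]
where $\|\cdot\|$ is the Hilbert-Schmidt norm. For the orthogonal group this is
the Procrustes distance. For the symmetric group it is a multiple of the
Wasserstein distance between clouds of $n$ points in $\R^k$. By Weyl's
polarization theorem \cite{Weyl}, the polynomial invariants of any number of
copies of $V$ are generated by those of $n$ copies, composed with linear
substitutions $X\mapsto XA$. One would like a similar reduction for invariants
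that respect the metric $d$.

Such invariants were studied by J.~Cahill, J.~W.~Iverson and D.~G.~Mixon
\cite{CIM}, and further in \cite{BDMQV}. The central quantity is the
{\it Euclidean distortion} $c_2(V^k/G)$, the infimum of the distortions of
bilipschitz maps from $V^k/G$ into Hilbert spaces. Recently C.~Anderson
\cite{And} proved a metric polarization theorem. He lifts a bilipschitz
invariant $\phi$ of $\ell$ copies to $k$ copies by assigning to $X$ the function
$P\mapsto\phi(XP)$ on the Stiefel manifold of orthonormal $\ell$-frames in
$\R^k$. For $\ell\geq 2n$ the distortion grows by a factor that is bounded
independently of $k$, and this factor is at most $1+\varepsilon$ once $\ell$ is
of order $n/\varepsilon^2$. He leaves open whether fewer than $2n$ copies can be
used for general representations, \cite[Remark 2.5]{And}.

The lift amounts to a random sketch of a constrained least squares problem. The
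sketch size for such problems is controlled by a Gaussian width, see \cite{PW}
for the convex case. For permutation groups the Johnson-Lindenstrauss lemma
\cite{JL}, applied to the $2n$ rows of $X$ and $Y$, gives a size of order
$\log n$. A general group does not permute rows, and a union bound over its
elements is too expensive already for finite groups.

We answer Anderson's question by showing that the universal threshold is exactly
$n$, the number in Weyl's theorem. We then determine the number of copies needed
by each individual representation, up to a factor $O(\log^2(2n))$. Let $\rho$ be
the largest rank of a simple ideal in the Lie algebra of $G$, with $\rho=0$ if
there is none. Then
\[
   \ell\geq C\varepsilon^{-2}(\rho+1)\log^2(2n)
\]
copies give the factor $1+\varepsilon$, whereas fewer than
$\lfloor\rho/2\rfloor$ copies give no bound at all. For finite groups, for
extensions of tori by finite groups and for all representations of $SO(3)$ this
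improves the bound of \cite{And} from linear to polylogarithmic in $n$. One
factor $\log n$ is necessary. We do not know whether the second one is, and we
do not decide the other question of \cite{And}, whether $c_2(V^k/G)$ is
eventually constant in $k$.

The threshold $n$ is established in section one. In section two we construct,
for every compact group, an invariant normalized tight frame supported on an
algebraic set of small dimension and degree. This step uses the classification
of finite simple groups. Section three derives the upper bound from these frames
and proves the lower bounds. Throughout, $C$ and $c$ are positive absolute
constants whose values may change from line to line.

\section{Polarization from $n$ copies}

Let $\Gamma$ denote a $k\times\ell$ matrix with independent standard real
Gaussian entries. Since $\E\|B\Gamma\|^2=\ell\|B\|^2$ for every matrix $B$ with
$k$ columns, we always have $\E\,d(X\Gamma,Y\Gamma)^2\leq\ell\,d(X,Y)^2$. The
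issue is the reverse inequality.

\begin{definition}
The {\it overhead} $\theta_\ell\in[1,\infty]$ of the pair $(G,V)$ is the least
constant such that
\[
   \ell\,d(X,Y)^2\leq\theta_\ell^2\;\E\,d(X\Gamma,Y\Gamma)^2
\]
for all $k$ and all $X,Y\in V^k$. It is infinite if there is no such constant.
\end{definition}

For $k\geq\ell$ let $P$ be a Haar distributed $k\times\ell$ matrix with
orthonormal columns. Given a bilipschitz map $\phi$ from $V^\ell/G$ into a
Hilbert space, its {\it lift} $\Phi_k$ sends $X\in V^k$ to the square integrable
function $P\mapsto\sqrt{k/\ell}\,\phi(XP)$. The next lemma shows that
$\theta_\ell$ governs the lift. The comparison by Jensen's inequality in its
proof is taken from \cite[Prop.~2.6]{And}.

\begin{lemma}\label{lift}
If $\phi$ has distortion $\kappa$, then the supremum over $k\geq\ell$ of the
distortions of $\Phi_k$ lies between $\theta_\ell/\kappa$ and
$\kappa\,\theta_\ell$. In particular, $c_2(V^k/G)\leq\theta_\ell\,c_2(V^\ell/G)$.
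\end{lemma}

\begin{proof}
In the polar decomposition $\Gamma=P|\Gamma|$ the factor $P$ is Haar distributed
and independent of $|\Gamma|$, and $\E|\Gamma|^2=kI$. For fixed $P$ the quantity
$d(X\Gamma,Y\Gamma)^2$ is a minimum of linear functions of $|\Gamma|^2$, hence
concave in $|\Gamma|^2$. Writing $s_{\min}$ for the least singular value, we get
\[
  \E\,s_{\min}(\Gamma)^2\cdot\E\,d(XP,YP)^2\leq\E\,d(X\Gamma,Y\Gamma)^2
  \leq k\,\E\,d(XP,YP)^2 .
\]
Appending zero columns to $X$ and $Y$ does not change the middle term, and
$\E\,s_{\min}(\Gamma)^2/k\to1$ as $k\to\infty$. Therefore the infimum of
$(k/\ell)\,\E\,d(XP,YP)^2/d(X,Y)^2$, over all $k$ and all pairs of distinct
orbits, equals $\theta_\ell^{-2}$. For each $k$ the supremum of this ratio is
$1$, attained at $Y=0$, because $\E\,PP^T=(\ell/k)I$. The two bilipschitz bounds
of $\phi$ now give the assertion.
\end{proof}

\begin{theorem}\label{th-n}
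For every compact group $G\subseteq O(V)$ and every $\ell\geq n$ we have
$\theta_\ell\leq Cn^2$.
\end{theorem}

\begin{proof}
First let $\ell=n$. After appending zero columns and rotating $\R^k$ we may
write $X=(X_1,0)$ and $Y=(Y_1,Y_2)$, where $X_1$ and $Y_1$ have $n$ columns. Then
\begin{equation}\label{split}
   d(X,Y)^2=d(X_1,Y_1)^2+\|Y_2\|^2 .
\end{equation}
Split the rows of $\Gamma$ accordingly into blocks $\Gamma_1,\Gamma_2$, and put
\[
  A=X_1\Gamma_1,\qquad B=Y_1\Gamma_1+Y_2\Gamma_2,\qquad m^2=\E\,d(A,B)^2 .
\]

Use an orthonormal basis of $V$ consisting of left singular vectors of $Y_2$,
the first belonging to the largest singular value $\sigma$. The rows of
$Y_2\Gamma_2$ are then independent, and the first has distribution
$N(0,\sigma^2I_n)$. Suppose $\sigma>0$, and condition on $\Gamma_1$ and on the
other rows. There is a unit vector $v\in\R^n$ annihilated by the last $n-1$ rows
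of $B$. Hence $\|Bv\|=|\xi|$ for a Gaussian variable $\xi$ of variance
$\sigma^2$, while $a=\|Av\|$ is fixed. Since $G$ acts by isometries,
\[
   d(A,B)\geq\big|\,|\xi|-a\,\big| .
\]
The right side is at most $\sigma/2$ only if $\xi$ lies in one of two intervals
of length $\sigma$. This has probability at most $2/\sqrt{2\pi}<4/5$. Thus
\begin{equation}\label{tail}
   m^2\geq\frac{\sigma^2}{20}\geq\frac{\|Y_2\|^2}{20\,n},
\end{equation}
which also holds if $\sigma=0$.

Next, the triangle inequality gives
\[
   s_{\min}(\Gamma_1)\,d(X_1,Y_1)\leq d(X_1\Gamma_1,Y_1\Gamma_1)
   \leq d(A,B)+\|Y_2\Gamma_2\| .
\]
We take $L^2$ norms and use $\E\,s_{\min}(\Gamma_1)^2\geq c/n$, see \cite{Ede} or
\cite[Prop.~2.7]{And}. Together with (\ref{tail}) this yields
\[
   d(X_1,Y_1)\leq C\sqrt n\,\big(m+\sqrt n\,\|Y_2\|\big)\leq Cn^{3/2}m .
\]
By (\ref{split}) we obtain $d(X,Y)^2\leq Cn^3m^2$, that is, $\theta_n\leq Cn^2$.

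For $\ell>n$ choose $\lfloor\ell/n\rfloor\geq\ell/(2n)$ disjoint blocks of $n$
columns of $\Gamma$. Minimizing over $g$ separately in each block can only
decrease the distance, so $\theta_\ell^2\leq2\theta_n^2$.
\end{proof}

The obstruction to using fewer copies appears at tuples of deficient rank. A
related loss of the lower Lipschitz bound occurs in matrix phase retrieval, see
R.~Balan and C.~B.~Dock \cite{BD}.

\begin{proposition}\label{obstruction}
Suppose that a subgroup of $G$ preserves a $t$-dimensional subspace
$E\subseteq V$ and induces the group $SO(E)$ on it. Then $\theta_\ell=\infty$
for all $\ell<t$.
\end{proposition}

\begin{proof}
Take orthonormal vectors $e_1,\dots,e_{\ell+1}\in E$, and for $s>0$ put
\[
   X=(e_1,\dots,e_\ell,0),\qquad Y_s=(e_1,\dots,e_\ell,se_{\ell+1}).
\]
The last columns show that $d(X,Y_s)=s$. Let $\Gamma_1$ consist of the first
$\ell$ rows of $\Gamma$, and let $z$ be the last row. As $\ell<t$, the group
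$SO(E)$ is transitive on the linear isometries $\R^\ell\to E$. Aligning the
isometric factors in the polar decompositions of $X\Gamma$ and $Y_s\Gamma$ gives
\[
   d(X\Gamma,Y_s\Gamma)\leq
   \big\|(\Gamma_1^T\Gamma_1+s^2z^Tz)^{1/2}-(\Gamma_1^T\Gamma_1)^{1/2}\big\| .
\]
Almost surely $\Gamma_1$ is invertible, and then the right side is $O(s^2)$ as
$s\to0$. Moreover, $d(X\Gamma,Y_s\Gamma)\leq s\|z\|$. By dominated convergence,
$\E\,d(X\Gamma,Y_s\Gamma)^2/s^2\to0$.
\end{proof}

Applying the proposition to $G=O(V)$ and recalling Lemma \ref{lift}, we obtain
the answer to the question in \cite[Remark 2.5]{And}.

\begin{corollary}
Fix $n$ and $\ell$. The lifts from $\ell$ copies have distortion bounded
independently of $k$, for every compact group $G\subseteq O(n)$ and every
bilipschitz map $\phi$, if and only if $\ell\geq n$.
\end{corollary}

\section{Invariant normalized tight frames of small degree}

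Every nonzero orbit in an irreducible unitary representation is a tight frame.
We look for orbits that are small in projective space, beginning with the
alternating groups. The standard facts on their representations can be found in
\cite{JK}.

\begin{lemma}\label{alt}
Let $U$ be a nontrivial irreducible complex representation of $A_a$, $a\geq9$,
of dimension $m$. Then $U$ contains a nonzero vector whose orbit has at most
$\exp(C\log^2m)$ elements.
\end{lemma}

\begin{proof}
We have $m\geq a-1$, and $U$ is a constituent of the restriction of a Specht
module $S^\lambda$ of dimension $m$ or $2m$. Passing to the conjugate partition
if necessary, assume that the first row of $\lambda$ is at least as long as its
first column. Then $\lambda_1\geq3$. Put $t=a-\lambda_1$.

By Young's rule, $S^\lambda$ has a nonzero vector fixed by $S_{\lambda_1}$. If the
restriction to $A_a$ splits, its two constituents are interchanged by a
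transposition in $S_{\lambda_1}$. In either case $U$ has a nonzero vector fixed
by $A_{\lambda_1}$. Its orbit has at most $a!/\lambda_1!\leq(m+1)^t$ elements.

It remains to bound $t$. Suppose that the diagram of $\lambda$ has $b$
antidiagonals, of sizes $a_1,\dots,a_b$. Filling them one after another, each in
an arbitrary order, produces standard tableaux. Hence
\[
   2m\geq a_1!\cdots a_b!\geq2^{a-b}.
\]
There is a cell $(i,j)$ with $b=i+j-1$. If $j=1$, then $b\leq\lambda_1$. If
$j\geq2$, then $t\geq2(i-1)$ and so $b\leq\lambda_1+t/2$. In both cases
$a-b\geq t/2$, and therefore $t\leq2\log_2(2m)$.
\end{proof}

The next proof follows the usual analysis of a primitive linear group by its
generalized Fitting subgroup, as in M.~J.~Collins \cite{Col}. B.~Green
\cite{Green} used this structure theory for another metric question about
orbits. Besides the classification of finite simple groups we need two facts.

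\begin{itemize}
\item[(a)] A simple group of Lie type, of untwisted rank $r$ over a field with
$f$ elements, has no nontrivial complex projective representation of dimension
less than $f^{cr}$, \cite{LS}. Its automorphism group has order at most
$f^{Cr^2}$.
\item[(b)] For $a\geq9$ the only proper quasisimple cover of $A_a$ is its double
cover. The faithful irreducible representations of this cover have dimension at
least $2^{\lfloor a/2\rfloor-1}$, \cite{Schur}.
\end{itemize}

The automorphism group of a quasisimple group embeds in that of its simple
quotient, and finitely many groups can be absorbed into a constant. Thus, if a
quasisimple group $L$ has a faithful irreducible representation of dimension
$m$, then
\begin{equation}\label{aut}
   L\cong A_a\ \text{ for some } a\geq9,\qquad\text{or}\qquad
   |{\rm Aut}\,L|\leq\exp(C\log^2m).
\end{equation}

\begin{proposition}\label{finite}
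For every finite subgroup $H\subseteq U(m)$ there is a complex line in $\C^m$
whose orbit under $H$ consists of at most $\exp(C\log^2m)$ lines.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. If $H$ is reducible, we
pass to an invariant subspace. Suppose that $H$ is irreducible and permutes
$t\geq2$ summands of a direct sum decomposition. The stabilizer of one summand
has index $t$. By induction this summand contains a line whose $H$-orbit has at
most $t\exp(C\log^2(m/t))$ elements. For $C\geq2$ this is at most
$\exp(C\log^2m)$.

So let $H$ be primitive. By Clifford's theorem every normal subgroup acts by a
multiple of one irreducible representation. In particular, every abelian normal
subgroup lies in the centre $Z$, which consists of scalars. Let $F$ be the
Fitting subgroup and $L_1,\dots,L_s$ the components of $H$. These subgroups
commute with one another, $H$ permutes the $L_i$, and the centralizer of
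$F^*=FL_1\cdots L_s$ is contained in $F^*$, see \cite[Ch.~9]{Is2}. This
centralizer therefore equals $Z$. An irreducible constituent of $F^*$ is a tensor
product of faithful irreducible representations of $F,L_1,\dots,L_s$. Their
dimensions satisfy
\begin{equation}\label{product}
   e\,m_1\cdots m_s\leq m,\qquad m_i\geq2,\qquad\text{so that}\quad s\leq\log_2m .
\end{equation}

If $F$ had nilpotency class $j\geq3$, the term $\gamma_{j-1}(F)$ of its lower
central series would be abelian and normal in $H$, but not central. Hence $F/Z$
is abelian and $Z$ is the centre of $F$. It follows that $|F/Z|=e^2$,
\cite[Th.~2.31]{Is1}. The group $F/Z$ is generated by at most $2\log_2e$
elements, and it has at most $e^2$ homomorphisms into the cyclic group $Z$. So
the group ${\rm Aut}_Z F$ of automorphisms of $F$ fixing $Z$ pointwise has order
at most $e^2(e^2)^{2\log_2e}\leq\exp(C\log^2e)$.

Let $J$ be the set of indices $i$ with $L_i\cong A_a$ for some $a\geq9$, and put
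$N=\prod_{i\in J}L_i$. The subgroup of $H$ normalizing every $L_i$ has index at
most $s!$. Modulo $Z$ it embeds in ${\rm Aut}_ZF\times\prod_i{\rm Aut}\,L_i$, and
$|{\rm Aut}\,L_i|=2|L_i|$ for $i\in J$. By (\ref{aut}) and (\ref{product}),
\[
   |H:NZ|\leq s!\;2^s\,|{\rm Aut}_ZF|\prod_{i\notin J}|{\rm Aut}\,L_i|
   \leq\exp(C\log^2m).
\]
In an irreducible constituent of $N$ take the tensor product of the vectors
given by Lemma \ref{alt}. The line it spans has at most
$\prod_{i\in J}\exp(C\log^2m_i)\leq\exp(C\log^2m)$ images under $NZ$.
Multiplying by $|H:NZ|$ completes the proof.
\end{proof}

We return to a compact group $G\subseteq O(V)$, with identity component $G^0$,
and identify the complexification of $V$ with $\C^n$. By a {\it cone} we mean an
irreducible complex affine variety that is invariant under scalar
multiplication. Recall that $\rho$ is the largest rank of a simple ideal in the
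Lie algebra of $G$.

\begin{theorem}\label{th-frame}
There exist an integer
\[
   0\leq q\leq\min\{\,n-1,\ \tfrac12\dim G,\ 15\rho\log_2n\,\},
\]
a $G$-invariant set $\mathcal U\subseteq\C^n$ and a finite positive measure $\mu$
on $\mathcal U$ with the following properties.
\begin{itemize}
\item[(i)] $\int uu^*\,d\mu(u)=I$, that is, $\mu$ is a continuous normalized
tight frame.
\item[(ii)] $\mathcal U$ is a finite union of cones of dimension at most $q+1$,
whose degrees add up to at most $\Delta=q!\,\exp(C\log^2(2n))$.
\end{itemize}
\end{theorem}

\begin{proof}
Decompose $\C^n$ into at most $n$ mutually orthogonal irreducible subspaces. If
$W$ is one of them and $u\in W$ is a unit vector, then by Schur's lemma
$\dim W\int_G(gu)(gu)^*\,dg$ is the projection onto $W$. It therefore suffices to
choose $u\in W$ such that $\C\cdot Gu$ satisfies (ii).

The $G^0$-isotypic components of $W$ are permuted transitively by $G$. Let
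$U\otimes M$ be one of them, where $G^0$ acts irreducibly on $U$ and trivially on
$M$. Its stabilizer $H$ has index at most $n$ in $G$. Let
$\mathcal O\subseteq\mathbb P(U)$ be the $G^0$-orbit of the line through a highest
weight vector $v$. It is the unique closed orbit of the complexification of
$G^0$, and an irreducible projective variety.

Every $h\in H$ normalizes the algebra ${\rm End}(U)\otimes I$, so it acts on
$U\otimes M$ as a tensor product $a_h\otimes b_h$ of unitaries. As $a_h$
normalizes the image of $G^0$, it preserves $\mathcal O$. The classes of the
$b_h$ modulo scalars form a quotient of the finite group $H/G^0$, and the
preimage of this quotient in $SU(M)$ is finite. By Proposition \ref{finite}, some
line $\C w\subseteq M$ has at most $\exp(C\log^2n)$ images under the $b_h$. Take
$u=v\otimes w$ with unit vectors $v,w$. Then $\C\cdot Gu$ is a union of at most
$n\exp(C\log^2n)$ linear copies of the cone over $\mathcal O$.

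Let $\lambda$ be the highest weight of $U$, let $\delta$ be half the sum of the
positive roots, and let $R$ be the set of positive roots not orthogonal to
$\lambda$. The dimension of $\mathcal O$ is $|R|$, which is at most $n-1$ and at
most $\frac12\dim G$. The degree formula of Borel and Hirzebruch
\cite[\S24]{BH} and Weyl's dimension formula give
\[
   \deg\mathcal O=|R|!\prod_{\alpha\in R}
   \frac{\langle\lambda,\alpha\rangle}{\langle\delta,\alpha\rangle}
   \leq|R|!\prod_{\alpha\in R}
   \frac{\langle\lambda+\delta,\alpha\rangle}{\langle\delta,\alpha\rangle}
   =|R|!\,\dim U .
\]

Finally we bound $|R|$ in terms of $\rho$, assuming $R\neq\emptyset$. A positive
root fails to be orthogonal to at most $15\rho$ positive roots, itself included.
Indeed, roots of different simple ideals are orthogonal. In a classical system
of rank $r$ a root involves at most two of the standard coordinates, and each
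coordinate occurs in at most $2r$ positive roots. An exceptional system of rank
$r$ has at most $15r$ positive roots altogether. A greedy choice thus gives
mutually orthogonal roots $\alpha_1,\dots,\alpha_t\in R$ with
$t\geq|R|/(15\rho)$. The corresponding reflections send $\lambda$ to the $2^t$
distinct weights
\[
   \lambda-\sum_{i\in S}\langle\lambda,\alpha_i^\vee\rangle\,\alpha_i,
   \qquad S\subseteq\{1,\dots,t\},
\]
of $U$. Hence $2^t\leq n$ and $|R|\leq15\rho\log_2n$. Let $q$ be the largest of the
numbers $|R|$ obtained for the different summands $W$.
\end{proof}

\section{Polarization from fewer copies for arbitrary compact groups}

Fix $q,\Delta,\mathcal U$ and $\mu$ as in Theorem \ref{th-frame}, and put
\[
   \Lambda=\sqrt{\rho+1}\,\log(2n).
\]
Since $\log q!\leq q\log n$, we have $q+1+\log\Delta\leq C\Lambda^2$.

A Hilbert-Schmidt norm may be evaluated on any normalized tight frame, as noted
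by M.~Frank, V.~I.~Paulsen and T.~R.~Tiballi \cite[Lemma 1.2]{FPT}. In our
setting property (i) gives $\|B\|^2=\int\|u^TB\|^2\,d\mu(u)$ for every real matrix
$B$ with $n$ rows. For $X,Y\in V^k$ consider the set of row vectors
\[
   T=\{\,v^TX-u^TY:\ u,v\in\mathcal U\,\}\subseteq\C^k ,
\]
which is invariant under scalar multiplication, and let $T_1$ be the set of its
unit vectors. Because $\mathcal U$ is invariant under $G$, the vector
$u^T(gX-Y)=(g^{-1}u)^TX-u^TY$ lies in $T$ for all $g\in G$ and $u\in\mathcal U$.
Applying the formula for the norm to $gX-Y$ and to $(gX-Y)\Gamma$, we find that
\begin{equation}\label{transfer}
   \Big(\inf_{z\in T_1}\|z\Gamma\|\Big)\|gX-Y\|\leq\|(gX-Y)\Gamma\|
   \leq\Big(\sup_{z\in T_1}\|z\Gamma\|\Big)\|gX-Y\|
\end{equation}
for all $g\in G$ simultaneously. Here and below we disregard the trivial case
$X=Y=0$.

Covering numbers of algebraic sets are a known tool in sketching, see
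\cite{ZK}. For complex cones a comparison of volumes gives what we need.

\begin{lemma}\label{cover}
For $0<\eta\leq1$ every $\eta$-separated subset of $T_1$ has at most
$\Delta^2(3/\eta)^{4q+4}$ elements.
\end{lemma}

\begin{proof}
The set $T$ is a linear image of $\mathcal U\times\mathcal U$. Degrees multiply
under products, and the closure of a linear image of a variety has no larger
dimension or degree than the variety, \cite{Heintz}. So $T$ is contained in a
union of cones of dimension at most $2q+2$ and of total degree at most
$\Delta^2$.

Let $K$ be one of these cones, of dimension $p\geq1$, and let $\omega$ be the
volume of the unit ball of $\C^p$. The $2p$-dimensional volume of $K\cap B(0,s)$
equals $(\deg K)\,\omega s^{2p}$. By Lelong's inequality the volume of
$K\cap B(z,s)$ is at least $\omega s^{2p}$ for every $z\in K$. For both facts see
\cite{Chirka}. The open balls of radius $\eta/2$ around $\eta$-separated unit
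vectors of $K$ are disjoint and lie in $B(0,3/2)$. Their number is therefore at
most $(\deg K)(3/\eta)^{2p}$. Summing over the cones proves the lemma.
\end{proof}

\begin{theorem}\label{th-main}
Let $G\subseteq O(V)$ be compact, let $X,Y\in V^k$, and let $s\geq0$. With
probability at least $1-2e^{-s^2}$ the estimate
\[
   \Big|\,\|(gX-Y)\Gamma\|-\sqrt\ell\,\|gX-Y\|\,\Big|\leq C(\Lambda+s)\,\|gX-Y\|
\]
holds for all $g\in G$. Consequently, for $0<\varepsilon\leq1$,
\[
   \theta_\ell\leq1+\varepsilon\qquad\text{whenever}\qquad
   \ell\geq C\varepsilon^{-2}(\rho+1)\log^2(2n).
\]
Moreover, $\theta_\ell$ is finite as soon as
$\ell\geq5+\min\{2\dim G,\ 60\rho\log_2n\}$.
\end{theorem}

\begin{proof}
Let $S=\{{\rm Re}\,z:z\in T_1\}$. This is a symmetric subset of the unit ball of
$\R^k$, and it also contains the imaginary parts of the elements of $T_1$. By
Lemma \ref{cover} and Dudley's inequality \cite[Ch.~8]{Ver}, its Gaussian width
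satisfies
\[
   w(S)\leq C\int_0^1\sqrt{2\log\Delta+(4q+4)\log(3/\eta)}\;d\eta\leq C\Lambda .
\]
The matrix deviation inequality (\cite{LMPV}, \cite[\S9.1]{Ver}) states for such
a set that
\[
   \sup_{a\in S}\Big|\,\|a\Gamma\|-\sqrt\ell\,\|a\|\,\Big|\leq C(w(S)+s)
\]
with probability at least $1-2e^{-s^2}$. For $z=a+ib\in T_1$ we have
$\|z\Gamma\|^2=\|a\Gamma\|^2+\|b\Gamma\|^2$ and $\|a\|^2+\|b\|^2=1$. By the triangle
inequality in $\R^2$, the random variable
\[
   \zeta=\sup_{z\in T_1}\Big|\,\|z\Gamma\|-\sqrt\ell\,\Big|
\]
is at most $C(\Lambda+s)$ on the same event. Now (\ref{transfer}) gives the first
assertion.

Integrating the tail bound yields $\E\,\zeta\leq C\Lambda$. By (\ref{transfer})
we have $d(X\Gamma,Y\Gamma)\geq(\sqrt\ell-\zeta)\,d(X,Y)$, so
\[
   \big(\E\,d(X\Gamma,Y\Gamma)^2\big)^{1/2}\geq(\sqrt\ell-C\Lambda)\,d(X,Y).
\]
Thus $\theta_\ell^{-1}\geq1-C\Lambda/\sqrt\ell$, which proves the second
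assertion.

The hypothesis of the last assertion implies $\ell>4q+4$. The rows of $X$ and
$Y$ span at most $2n$ dimensions, so we may assume $k=2n$. Put
$b=2\sqrt{2n\ell}$. By Markov's inequality, $\|\Gamma\|\leq b$ with probability at
least $3/4$. The real or the imaginary part of a unit vector $z$ has norm at
least $1/\sqrt2$, so $\|z\Gamma\|\leq t$ has probability at most $(2t)^\ell$.
Choose $\eta\in(0,1]$, independently of $X$ and $Y$, so small that
\[
   \Delta^2(3/\eta)^{4q+4}\,(4b\eta)^\ell\leq\tfrac14 .
\]
With probability at least $1/2$ we then have $\|\Gamma\|\leq b$, and also
$\|z\Gamma\|>2b\eta$ for all $z$ in a fixed maximal $\eta$-separated subset of
$T_1$. On this event $\|z\Gamma\|\geq b\eta$ for all $z\in T_1$. By
(\ref{transfer}), $\theta_\ell^{-2}\geq b^2\eta^2/(2\ell)>0$.
\end{proof}

\begin{corollary}
If $0<\varepsilon\leq1$ and $k\geq\ell\geq C\varepsilon^{-2}(\rho+1)\log^2(2n)$,
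then
\[
   c_2(V^\ell/G)\leq c_2(V^k/G)\leq(1+\varepsilon)\,c_2(V^\ell/G).
\]
For a finite group, or more generally a group with abelian identity component,
$C\varepsilon^{-2}\log^2(2n)$ copies suffice.
\end{corollary}

\begin{corollary}
Let $X_1,\dots,X_N\in V^k$ and $0<\varepsilon\leq1$. If
$\ell\geq C\varepsilon^{-2}(\Lambda^2+\log N)$, then with probability at least $1/2$
the map $X\mapsto\ell^{-1/2}X\Gamma$ changes each of the numbers $\|gX_i-X_j\|$,
$g\in G$, by a factor between $1-\varepsilon$ and $1+\varepsilon$. The same is then
true of the distances $d(X_i,X_j)$.
\end{corollary}

The first corollary follows from Lemma \ref{lift} and the fact that appending
zero columns is an isometry. The second follows from a union bound over the
pairs $(i,j)$.

We now show that the dependence on $\rho$ is forced in every representation.

\begin{theorem}\label{th-lower}
For every compact group $G\subseteq O(V)$ we have $\theta_\ell=\infty$ whenever
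$\ell<\lfloor\rho/2\rfloor$. Hence the least $\ell$ with $\theta_\ell\leq2$
satisfies
\[
   \lfloor\rho/2\rfloor\leq\ell\leq C(\rho+1)\log^2(2n).
\]
\end{theorem}

\begin{proof}
Put $t=\lfloor\rho/2\rfloor$. We may assume $t\geq2$. Every irreducible root system
of rank $\rho$ contains a closed subsystem of type $A_{\rho-1}$. For $F_4$ it is
found among the long roots, and in the other cases it is a subdiagram of the
Dynkin diagram. So there is a nontrivial homomorphism $SU(\rho)\to G$, and $\C^n$
contains a nontrivial irreducible representation of $SU(\rho)$. Extend the latter
to $U(\rho)$, with highest weight $\lambda_1\geq\dots\geq\lambda_\rho$. Then
$\lambda_1>\lambda_\rho$.

By the iterated branching rule \cite[Th.~8.1.1]{GW}, the representation of
$U(t)$ with highest weight $\nu_1\geq\dots\geq\nu_t$ occurs in the restriction if
and only if
\[
   \lambda_i\geq\nu_i\geq\lambda_{i+\rho-t}\qquad(1\leq i\leq t).
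\]
Let $a=\lambda_t$. Since $2t\leq\rho$, the weight $(a,\dots,a)$ satisfies these
conditions. If $\lambda_1>a$, so does $(a+1,a,\dots,a)$. Otherwise
$\lambda_\rho<a$, and $(a,\dots,a,a-1)$ satisfies them. On the subgroup $SO(t)$ each
of these two representations is the standard representation $\C^t$.

Taking real or imaginary parts, we obtain a nonzero $SO(t)$-equivariant linear
map $\R^t\to V$. As $\R^t$ is irreducible, this map is a multiple of an isometry.
Proposition \ref{obstruction} applies to its range and gives the first
assertion. The upper bound is contained in Theorem \ref{th-main}.
\end{proof}

\begin{example}
Some dependence on $n$ is unavoidable, even for finite abelian groups. Let $G$
be the group of diagonal $n\times n$ matrices with entries $\pm1$ and determinant
one. Let $X=I$ and $Y={\rm diag}(-1,1,\dots,1)$, so that $d(X,Y)=2$. For each $i$
there is an element of $G$ that differs from $Y$ only in the $i$-th place. Hence
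$d(X\Gamma,Y\Gamma)\leq2\min_i\|z_i\|$, where $z_1,\dots,z_n$ are the rows of
$\Gamma$. Each row has all its entries in $[-1/3,1/3]$ with probability at least
$9^{-\ell}$. If none of the last $n-1$ rows has this property, we bound the
minimum by $\|z_1\|$. This gives
\[
   \theta_\ell^{-2}\leq\frac1\ell\,\E\min_i\|z_i\|^2
   \leq\frac19+\exp\big(-(n-1)9^{-\ell}\big),
\]
so $\theta_\ell>2$ whenever $9^\ell\leq(n-1)/2$. The number of copies needed for
overhead two, in the worst case over finite groups in dimension $n$, therefore
lies between $c\log n$ and $C\log^2(2n)$. Its exact order remains open.
\end{example}

\end{document}
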